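# The $B\mathbb Z/p$-nullification of spaces with Noetherian universal cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellana and Flores described the nullification $P_{B\mathbb Z/p}X$ by a fibration, assuming that $\pi_1X$ is finite and that the nullification of the universal cover is mod $p$ acyclic. We replace acyclicity by finite generation of a mod $p$ cohomology ring, and we allow a large class of infinite fundamental groups. We compute the fundamental group of the nullification and give a sharp bound for the mod $p$ dimension of its universal cover. The main step shows that the nullification of a simply connected space with Noetherian mod $p$ cohomology has finite mod $p$ cohomology.

## 1. Introduction

Let $p$ be a prime and let $P=P_{B\mathbb Z/p}$ be the nullification functor of Bousfield and Dror Farjoun [B, Fa]. By Miller's theorem [Mi], $P$ does not change finite complexes. Its construction is transfinite, however, and gives no control on the size of $PX$ in general.

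Dwyer [Dw] computed $PBG$ for compact Lie groups $G$ such that $\pi_0G$ is a $p$-group. Castellana and Flores [CF, Theorem 4.1] extended this as follows. If $\pi=\pi_1X$ is finite and the universal cover satisfies $(P\tilde X)^\wedge_p\simeq *$, there is a fibration
$$L_{\mathbb Z[1/p]}X_{T_p\pi}\longrightarrow PX\longrightarrow B(\pi/T_p\pi).\tag{1}$$
Here $X_H$ is the cover with fundamental group $H$, and $T_p\pi$ is the smallest normal subgroup whose quotient has no element of order $p$. The sequel [CFG] concentrates on cellularization.

Less is known when $P\tilde X$ is not acyclic. Neisendorfer [Ne] treated connected covers of finite complexes. For $H$-spaces, $H^*(PX;\mathbb F_p)$ is finite when $H^*(X;\mathbb F_p)$ is Noetherian [BC, BCS], or even finitely generated as an algebra over the Steenrod algebra [CCS]. These last results use Hopf algebra structures.

Our main theorem weakens both hypotheses of (1). The group $\pi$ acts on $P\tilde X$. Let $N\trianglelefteq\pi$ be generated by the elements $g$ of $p$-power order for which $(P\tilde X)^{h\langle g\rangle}\neq\emptyset$.

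**Theorem 6.1.** *Let $X$ be a connected space with fundamental group $\pi$. Assume that*

1. *$H^*(\tilde X;\mathbb F_p)$ or $H^*(P\tilde X;\mathbb F_p)$ is a finitely generated algebra;*
2. *$T_p\pi$ acts with locally finite stabilizers on a contractible simplicial complex of finite dimension $m$.*

*Then $H^*(P\tilde X;\mathbb F_p)$ is finite, say with top degree $n$, and there is a fibration*
$$F\longrightarrow PX\longrightarrow B(\pi/N)$$
*in which $F$ is simply connected, $F[1/p]\simeq L_{\mathbb Z[1/p]}X_N$, and $H_i(F;\mathbb F_p)=0$ for $i>n+m$. If $T_p\pi$ is finite, so is $H_*(F;\mathbb F_p)$.*

The fibration (1) is the case $n=m=0$, which now includes every $\pi$ with $T_p\pi$ locally finite. The bound $n+m$ is attained (Example 6.7). Maps to a single sphere decide whether the fibre is still a homological localization (Corollary 6.6).

The first assertion of the theorem removes the $H$-space hypothesis from the Noetherian finiteness result above.

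**Theorem 5.1.** *Let $X$ be a connected space such that $PX$ is simply connected. If $H^*(X;\mathbb F_p)$ is a finitely generated algebra, then $H^*(PX;\mathbb F_p)$ is finite.*

The proof alternates centralizer decompositions with quotients by central subgroups, as in [Dw]. The decompositions come from Dwyer–Wilkerson [DW1] and Henn [He], and telescopes of central quotients appear in [ABN, BC]. In our setting there is no dimension of a group on which to induct. Instead we enlarge an abelian group of exponent at most $p^2$ until the relative cohomology becomes finite over classes of degree two. A Smith inequality then controls the remaining quotients.

The description of $N$ is a homotopical form of Armstrong's theorem on orbit spaces [Ar]. Proper actions were used to study nullification by Flores [Fl].

**Notation.** Cohomology has coefficients in $\mathbb F_p$, and "null space" means $B\mathbb Z/p$-null space. Limits and colimits of spaces are homotopy limits and colimits. The letters $U,V,W$ denote elementary abelian $p$-groups. We write $X^\wedge_p$ for the Bousfield–Kan completion [BK] and $L_R$ for homological localization.

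## 2. The nullification functor and $p$-profinite spaces

We use the following properties of $P$ from [B, Fa].

- The map $X\to PX$ is onto on $\pi_1$. Its fibre has contractible nullification, and hence is $\mathbb Z[1/p]$-acyclic.
- Colimits of $P$-equivalences are $P$-equivalences.
- $P$ can be applied fibrewise. It preserves finite products and fibrations with null base.
- $PBQ\simeq *$ for every finite $p$-group $Q$.

By [Mi, Theorems 1.5 and C], a nilpotent space is null if and only if its $p$-completion is, and this holds if its mod $p$ homology is bounded.

Write $\operatorname{hd}Z\le k$ if $H_i(Z;\mathcal M)=0$ for all $i>k$ and all local systems $\mathcal M$ of $\mathbb F_p$-vector spaces.

**Lemma 2.1.** *A connected space $Z$ with $\operatorname{hd}Z<\infty$ is null.*

*Proof.* Every cover of $Z$ has bounded mod $p$ homology. A map $B\mathbb Z/p\to Z$ that is non-trivial on $\pi_1$ would make $B\mathbb Z/p$ a retract of a cover. So $\operatorname{map}_*(B\mathbb Z/p,Z)\simeq\operatorname{map}_*(B\mathbb Z/p,\tilde Z)$, which is contractible by Miller's theorem. ∎

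The mapping spaces we need may have infinite fundamental groups. We therefore work in the $\infty$-category $\mathcal S_p$ of pro-objects in $p$-finite spaces, with continuous cohomology. An object is *of finite type*, *Noetherian* or *finite* if its cohomology is, respectively, finite in each degree, a finitely generated algebra, or finite. For finite $E$, $\dim E$ is the top degree of $H^*E$. The following facts are in [Mo, Lu1, Lu2].

**(S1)** $\mathcal S_p$ has limits and colimits, and $H^*$ detects equivalences. The cochain functor $C^*$ turns colimits into limits and pullbacks into derived tensor products. In particular, base change preserves pushouts.

**(S2)** The limit functor $E\mapsto|E|$ has a left adjoint $X\mapsto\hat X$, and $H^*\hat X=H^*X$. If $X$ is connected and $H^*X$ is of finite type, then $|\hat X|\simeq X^\wedge_p$. If $E$ is connected, of finite type and has finite fundamental group, then $|E|$ is $p$-complete and $H^*E\cong H^*|E|$.

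**(S3)** The levelwise mapping object satisfies $H^*(E^{BV})\cong T_VH^*E$, where $T_V$ is Lannes' exact functor [La]. Homotopy classes $BV\to E$ correspond to maps of unstable algebras $H^*E\to H^*BV$. By exactness, homotopy fixed points of $\mathbb Z/p$ preserve pushouts. By iteration, so does $E\mapsto E^{BQ}$ for each finite $p$-group $Q$.

Let $K$ be a Noetherian unstable algebra and $M$ an unstable $K$-module that is finitely generated over $K$. A map $f\colon K\to H^*BV$ is *finite* if it makes $H^*BV$ a finitely generated $K$-module.

**(T1)** $T_VM$ is the finite sum of its components $T_fM$, indexed by the maps $f\colon K\to H^*BV$. Each is finitely generated over $K$ [He, Corollary 1.12].

**(T2)** The elements $v$ such that $f$ is trivial on $\langle v\rangle$ form a subgroup $\ker f$. The map $f$ is inflated from a unique map $\bar f\colon K\to H^*B(V/\ker f)$, which is finite [DW1, 4.4 and 4.8]. Moreover $T_fM\cong T_{\bar f}M$.

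For the last assertion, split off $\ker f$ to reduce to the case of $K$ connected and $f$ trivial. Since $T_V$ fixes finite modules, the split injections $K\to T_fK$ and $M\to T_fM$ are onto on indecomposables. They are therefore isomorphisms.

**(T3)** For $k$ large, $M$ embeds in $\prod H^*BV\otimes(T_fM)^{\le k}$, where $f$ runs over the finite maps [HLS, §I.4]. Consequently, an element of $K$ acts nilpotently on $M$ if it is killed by every finite $f$ with $T_fM\ne0$.

## 3. $B\mathbb Z/p$-homotopy and $p$-profinite completion

We do not know in advance that $PX$ is of finite type. Our constructions in $\mathcal S_p$ must therefore be tested against null spaces of any size.

**Definition 3.1.** A *test object* is a pro-space $\Theta=\{\Theta_\beta\}$ with null limit $|\Theta|$, such that each $\Theta_\beta$ is either $p$-finite or built from a point by finitely many principal fibrations with fibres $K(M,j)$. Here $M$ may be any $\mathbb F_p$-vector space. A map between objects of finite type in $\mathcal S_p$ is a *$\hat P$-equivalence* if it induces an equivalence on $\operatorname{Map}(-,\Theta)$, computed in pro-spaces, for every test object.

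Finite objects are test objects by (S3). Every simply connected $p$-complete null space is the limit of a test object, namely its Bousfield–Kan tower with the $k$-th stage truncated in degree $k$.

**Lemma 3.2.** *Let $\Theta$ be a test object.*

*(a) If a colimit in $\mathcal S_p$ of objects of finite type is of finite type, then $\operatorname{Map}(-,\Theta)$ turns it into a limit.*

*(b) If $X$ is a space and $H^*X$ is of finite type, then $\operatorname{Map}(\hat X,\Theta)\simeq\operatorname{map}(X,|\Theta|)$.*

*Proof.* It suffices to prove both statements with $\Theta$ replaced by a single $\Theta_\beta$. For $p$-finite targets they hold by definition. The targets for which they hold are closed under finite limits and retracts. Every vector space is a retract of a product $\mathbb F_p^I$, so only $K(\mathbb F_p^I,j)$ remains. For $E$ of finite type,
$$H^i(E;\mathbb F_p^I)=H^iE\otimes\mathbb F_p^I=(H^iE)^I.$$
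This reduces the claim to $K(\mathbb F_p,j)$. ∎

Thus $\hat P$-equivalences are closed under colimits that stay of finite type. They include the completions of $P$-equivalences between spaces with cohomology of finite type, such as $BV\to*$.

**Lemma 3.3.** *A principal $BV$-fibration $X\to Z$ over an object of finite type is a $\hat P$-equivalence.*

*Proof.* We build $Z$ from cells, starting with $Z_{-1}=\emptyset$. Suppose that $Z_{j-1}$ has finitely many cells and that $H^i(Z,Z_{j-1})=0$ for $i<j$.

A non-zero discrete $\mathbb F_p$-module over a pro-$p$ group has non-zero invariants. The relative Serre spectral sequence therefore shows that the fibres $\Phi$ of $Z_{j-1}\to Z$ have $\tilde H^i\Phi=0$ for $i<j-1$, and that the groups $\tilde H^{j-1}\Phi$ detect $H^j(Z,Z_{j-1})$. By the Hurewicz theorem, these groups are detected by maps $S^{j-1}\to|\Phi|$. So we can attach finitely many $j$-cells over $Z$ to make $H^j(Z,Z_{j-1})\to H^j(Z_j,Z_{j-1})$ injective. Then $H^i(Z,Z_j)=0$ for $i\le j$.

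Each $Z_j$ is obtained from points by finite colimits, and base change preserves these. Hence $X\times_ZZ_j\to Z_j$ is a $\hat P$-equivalence. The Serre spectral sequence identifies the colimit of these maps with $X\to Z$. ∎

If $E$ admits a $\hat P$-equivalence to a finite object, we denote that object by $\hat PE$. The map $E\to\hat PE$ is universal among maps to finite objects, so $\hat P$ is a functor where it is defined.

This map is bijective on $H^0$. It is also injective on $H^1$: if $E$ lifts to a $\mathbb Z/p$-cover of $\hat PE$, the universal property gives a section of the cover. So for connected $E$ it is onto on pro-$p$ fundamental groups.

**Proposition 3.4.** *Let $X$ be a connected space with $H^*X$ of finite type. If $PX$ is simply connected and $\hat P\hat X$ exists, then $(PX)^\wedge_p\simeq|\hat P\hat X|$ and $H^*PX\cong H^*\hat P\hat X$.*

*Proof.* Put $E=\hat P\hat X$. Since $|E|$ is null, $X\to|E|$ factors through $PX$. The injection $H^1E\to H^1X$ is therefore zero, and $E$ is simply connected.

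By (S2) and Miller's theorem, $|E|$ and $(PX)^\wedge_p$ are both simply connected, $p$-complete and null. The maps from $X$ to each are universal among maps to such spaces; for $|E|$ this is Lemma 3.2(b). Hence the two spaces are equivalent. ∎

The induction needs a relative notion.

**Definition 3.5.** A map $Y\to X$ of objects of finite type is *tame* if $\hat P(F\cup_YX)$ exists for every map $Y\to F$ to a finite object.

**Lemma 3.6.**

*(a) If $H^*(X,Y)$ is finite, then $Y\to X$ is tame.*

*(b) Tame maps are closed under cobase change, composition and finite coproducts.*

*(c) If a map of pairs $(X,Y)\to(\bar X,\bar Y)$ consists of $\hat P$-equivalences, then $Y\to X$ is tame if and only if $\bar Y\to\bar X$ is.*

*(d) Let $I$ be a finite category such that, for $s$ large, $\lim^s$ vanishes on all functors from $I$ to $\mathbb F_p$-vector spaces. A colimit of tame maps over $I^{op}$ is tame.*

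*Proof.* Part (a) and cobase change are immediate. Given tame maps $Y\to Y'\to X$, put $F'=\hat P(F\cup_YY')$. Then $F\cup_YX\to F'\cup_{Y'}X$ is a $\hat P$-equivalence, which proves closure under composition. Coproducts follow.

In (c), maps $Y\to F$ correspond to maps $\bar Y\to F$, and the resulting pushouts are $\hat P$-equivalent.

In (d), let $F'$ be the colimit under $F$ of the objects $F_i=\hat P(F\cup_{Y_i}X_i)$. It receives a $\hat P$-equivalence from the required pushout. It is finite by the spectral sequence $\lim^sH^*(F_i,F)\Rightarrow H^*(F',F)$. ∎

## 4. Noetherian spaces and central quotients

Call a map $Y\to X$ in $\mathcal S_p$ *faithful* if every essential map $B\mathbb Z/p\to Y$ remains essential in $X$.

**Lemma 4.1.** *(a) A map $Y\to X$ of Noetherian objects is faithful if and only if $H^*Y$ is a finitely generated $H^*X$-module.*

*(b) If the pullback $Y\to X$ of $\bar Y\to\bar X$ along a principal $BV$-fibration is faithful, so is $\bar Y\to\bar X$.*

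*Proof.* (a) Essential maps from $B\mathbb Z/p$ are those inducing finite maps of algebras. This gives one implication. Conversely, suppose the map is faithful. Then the unstable algebra $H^*Y/(H^{>0}X)$ has no finite map to $H^*BV$ with $V\neq0$, so it is finite by (T3).

(b) Suppose $g\colon B\mathbb Z/p\to\bar Y$ becomes nullhomotopic in $\bar X$. A nullhomotopy gives a lift of $g$ to $Y$ that is nullhomotopic in $X$. This lift is nullhomotopic, and hence so is $g$. ∎

Let $X\to Z$ be a principal $BV$-fibration, and let $X'\to Z'$ be its pullback along a map $Z'\to Z$. For a local system $\mathcal L$ of bounded below cochain complexes on $K(V,2)$, put $h(\mathcal L)=H^*(Z,Z';\mathcal L)$.

Choose a basis $u_1,\dots,u_d$ of $H^1BV$ and put $t_i=\beta u_i$. The cochains on the fibres of $*\to K(V,2)$ form a local system $\mathcal C$ with $h(\mathcal C)=H^*(X,X')$. It is a tensor product of $d$ systems with fibre $C^*B\mathbb Z/p$. Let $\mathcal C_q\to\mathcal C$ be the tensor product of their truncations to degrees less than $2q$.

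The next lemma is a form of Duflot's freeness theorem; compare [BH].

**Lemma 4.2.** *If $z_i\in H^{2q}X$ restricts to $t_i^q$ on every fibre, then*
$$h(\mathcal C_q)\otimes\mathbb F_p[z_1,\dots,z_d]\cong H^*(X,X').$$

*Proof.* Work at a $p$-finite stage where the $z_i$ are defined and have these restrictions. Multiplication by the monomials in the $z_i$ maps a sum of shifts of $\mathcal C_q$ to $\mathcal C$. This is an equivalence on every fibre. Take cohomology and pass to the colimit. ∎

**Proposition 4.3.** *Let $X\to Z$ be a principal $BV$-fibration whose fibre inclusions are faithful. If $X$ is Noetherian, so is $Z$.*

*Proof.* By Lemma 4.1(b) and induction we may assume that $V=\mathbb Z/p$. We may also assume that $Z$ is connected.

The image of $H^*X\to H^*BV$ is a subcomodule and contains some $t^k$ with $k>0$. The coproduct of $t^k$ shows that the image contains $t^q$, where $q=p^r$ is the $p$-part of $k$. Choose $z\in H^*X$ restricting to $t^q$.

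A map $BW\to X$ that kills $H^{>0}Z$ factors through the fibre. By (T3), the kernel of $H^*X/(H^{>0}Z)\to H^*BV$ is therefore nilpotent, so $H^*X/(H^{>0}Z,z)$ is finite. By Lemma 4.2 with $Z'=\emptyset$, the module $h(\mathcal C_q)\cong H^*X/(z)$ is then finitely generated over some finitely generated subalgebra $R\subset H^*Z$.

Local systems on $K(\mathbb Z/p,2)$ are dg modules over the Pontryagin algebra $C_*B\mathbb Z/p$. By Cartan's computation [Ca], this algebra is quasi-isomorphic to $\bigotimes_{i\ge-1}\Lambda_i$ with zero differential, where
$$\Lambda_{-1}=\mathbb F_p[e]/(e^2),\quad |e|=1,\qquad \Lambda_i=\mathbb F_p[\gamma_i]/(\gamma_i^p),\quad|\gamma_i|=2p^i\quad(i\geq 0).$$
The system $\mathcal C_q$ is the dual of the quotient $\Lambda'=\bigotimes_{i<r}\Lambda_i$, and so is a shift of $\Lambda'$. Hence $h(\mathcal L)$ is finitely generated over $R$ for every perfect $\Lambda'$-module $\mathcal L$.

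Omitting shifts, we have exact sequences
$$0\to\mathbb F_p\to\Lambda_{-1}\to\mathbb F_p\to0,\qquad 0\to\mathbb F_p\to\Lambda_i\xrightarrow{\gamma_i}\Lambda_i\to\mathbb F_p\to0.$$
They define self-maps $\phi_i$ of $\mathbb F_p$, of positive even cohomological degree, whose cones are perfect over $\Lambda_i$. Let $\mathcal L_j$ be the external tensor product of these cones for $i<j$ and of the trivial modules for $j\le i<r$. Then $\mathcal L_r$ is perfect over $\Lambda'$, and there are injections
$$h(\mathcal L_j)/\phi_j\hookrightarrow h(\mathcal L_{j+1})$$
of modules over $R[\phi_{j+1},\dots,\phi_{r-1}]$.

Descending induction and the graded Nakayama lemma show that $h(\mathcal L_j)$ is finitely generated over $R[\phi_j,\dots,\phi_{r-1}]$. On $h(\mathcal L_{-1})=H^*Z$, each $\phi_i$ is multiplication by a class from $H^*K(\mathbb Z/p,2)$. So $H^*Z$ is a finitely generated algebra. ∎

## 5. $B\mathbb Z/p$-nullification of Noetherian spaces

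**Theorem 5.1.** *Let $X$ be a connected space such that $PX$ is simply connected. If $H^*X$ is a finitely generated algebra, then $H^*PX$ is finite.*

By Proposition 3.4, this follows from the next statement applied to $\emptyset\to\hat X$.

**Theorem 5.2.** *Every faithful map between Noetherian objects of $\mathcal S_p$ is tame.*

### 5.1. Classes of degree two

We begin with a case modelled on torus actions. Let $S_U$ be the symmetric algebra on $U^*$ in degree two, regarded as an unstable algebra with zero Bockstein. A class $x\in H^2(X;U)$ with $\beta x=0$ defines a map of unstable algebras $S_U\to H^*X$.

**Proposition 5.3.** *Let $Y\to X$ be a map of Noetherian objects, and let $x\in H^2(X;U)$ satisfy $\beta x=0$. If $M=H^*(X,Y)$ is finitely generated over $S_U$, then $Y\to X$ is tame.*

In $H^2BV$ the kernel of $\beta$ is $\beta H^1BV$. So maps $S_U\to H^*BV$ correspond to homomorphisms $V\to U$, and the finite maps correspond to injections.

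For $V\le U$, let $X_V\subset X^{BV}$ be the union of the components corresponding to the inclusion. Define $Y_V$ in the same way. Then $M_V=H^*(X_V,Y_V)$ is the corresponding component of $T_VM$, and (T2) gives $(M_V)_W\cong M_{V+W}$. The *support* of $M$ is
$$\sigma(M)=\{V\le U: M_V\ne0\}.$$

We call a pair as in Proposition 5.3 *pure of type $U$* if two further conditions hold. First, it is the pullback of a map $\bar Y\to\bar X$ along a principal $BU$-fibration $X\to\bar X$. Second, the coordinates $x_i$ of $x$ restrict to $t_i$ on every fibre.

**Lemma 5.4.** *Suppose that no member of $\sigma(M)$ properly contains $V$, and put $Y'=Y\cup_{Y_V}X_V$.*

*(a) The pair $(X_V,Y_V)$ is pure of type $V$.*

*(b) The pair $(X,Y')$ satisfies the hypotheses of Proposition 5.3, with support contained in $\sigma(M)\setminus\{V\}$.*

*(c) If $V=U$, the kernel and cokernel of $M\to M_U$ are torsion $S_U$-modules.*

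*Proof.* By (T1), all these objects have cohomology finitely generated over $H^*X$, and $M_V$ is finitely generated over $S_U$.

(a) The support of $M_V$ consists of subgroups of $V$. By (T3), the linear forms vanishing on $V$ act nilpotently on $M_V$. Choose a retraction $U\to V$ and replace $x$ by its image. Then $M_V$ is finitely generated over $S_V$. The translation action of $BV$ on $X_V$ and $Y_V$ gives the principal fibrations. The orbit through $f$, followed by evaluation, is the map $f\colon BV\to X$. So $x$ has the required restriction to the fibres.

(b) The map $M\to M_V$ becomes an isomorphism after applying $(-)_V$. If $M_W=0$, then $(M_V)_W=(M_W)_V=0$. Now use the long exact sequence of the triple $(X,Y',Y)$.

(c) The kernel and cokernel are supported on proper subgroups. By (T3), the product of all non-zero linear forms acts nilpotently on them. ∎

**Lemma 5.5.** *Let $(X,Y)$ be pure of type $V$, and let $y\in H^2(\bar X;V)$ classify the fibration. Put $S=S_V$ and $\bar M=H^*(\bar X,\bar Y)$.*

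*(a) $\bar X$ and $\bar Y$ are Noetherian, and $\beta y=0$.*

*(b) There is a finite graded vector space $Q$ with $M\cong S\otimes Q$. With $S$ acting through $y$, we have $\bar M\cong H(S\otimes Q,\partial)$ for some $S$-linear differential $\partial$.*

*Proof.* (a) The first claim is Proposition 4.3. For the action $\mu\colon BV\times X\to X$, write
$$\mu^*x_i=1\otimes x_i+\sum_ju_j\otimes a_{ij}+t_i\otimes1.$$
Applying $\beta$ shows that every $a_{ij}$ is zero.

Let $J$ be the pushout of $X\leftarrow BV\times X\to X$, formed from the projection and $\mu$. The fibre of $J\to\bar X$ is the $2$-connected join $BV*BV$, so $H^3\bar X\to H^3J$ is injective. Comparison with the universal fibration, where $J=\Sigma BV$, identifies the image of $\beta y_i$ up to sign with the Mayer–Vietoris boundary of $t_i\otimes1$. That boundary vanishes because $t_i\otimes1=\mu^*x_i-1\otimes x_i$.

(b) By Lemma 4.2, $M\cong S\otimes Q$ with $Q=h(\mathcal C_1)$, and so $Q$ is finite. The system $\mathcal C_1$ is the tensor product of the cones of the classes $y_i$.

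Each $y_i$ defines a map of associative algebras $\mathbb F_p[y_i]\to C^*\bar X$. Since $C^*\bar X$ is an $E_\infty$-algebra, these multiply to a map $S\to C^*\bar X$. Thus $C^*(\bar X,\bar Y)$ is a bounded below dg $S$-module, and its derived tensor product with $\mathbb F_p$ has cohomology $Q$. Its minimal semifree model has the form $(S\otimes Q,\partial)$. ∎

*Proof of Proposition 5.3.* We induct on the largest rank $d$ occurring in $\sigma(M)$. If the support is empty, then $M=0$. By Lemma 5.4(a), (b) and a second induction on $|\sigma(M)|$, it is enough to treat a pure pair of type $V$ with $V$ of rank $d$. For $d=0$, Lemma 3.6(a) applies.

By Lemmas 5.5 and 5.4, the pair $(\bar X_V,\bar Y_V)$ formed with the class $y$ is again pure of type $V$. Call it the *successor* of $(X,Y)$. The map $\bar Y\cup_{\bar Y_V}\bar X_V\to\bar X$ has support of rank less than $d$, so it is tame. By Lemmas 3.6 and 3.3, a pure pair is therefore tame if its successor is.

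Attach to $M=S\otimes Q$ the pair of natural numbers
$$c(M)=\Big(\dim Q,\ \sum_i i\dim Q^i\Big),$$
ordered lexicographically. Let $M'=S\otimes Q'$ be the cohomology of the successor. The map $\bar M\to M'$ has torsion kernel and cokernel, so
$$\dim Q'=\dim Q-2\operatorname{rank}\partial.$$
If $\dim Q'=\dim Q$, then $\partial=0$, and $\bar M\to M'$ is a square matrix with non-zero determinant. The degree of this determinant is $\sum i\dim Q^i-\sum i\dim Q'^i$. Hence $c(M')\le c(M)$, and equality forces $S\otimes Q=\bar M\to M'$ to be an isomorphism.

After passing to a sufficiently late successor, we may assume that equality holds at every step of the sequence of successors $(X_k,Y_k)$, $k\ge0$. Write $M_k$ and $\bar M_k$ for the corresponding modules.

Let $Y_0\to F$ be a map to a finite object. Inductively, $Y_k\to F$ extends over $\bar Y_k$ by Lemma 3.3, and then restricts to $Y_{k+1}$. With $E_k=F\cup_{Y_k}X_k$ we obtain $\hat P$-equivalences under $F$
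$$E_k\longrightarrow F\cup_{\bar Y_k}\bar X_k\xleftarrow{\ \simeq\ }E_{k+1}.$$
The induced map $M_{k+1}\cong\bar M_k\to M_k$ kills $y\bar M_k$, because $y$ pulls back to zero on $X_k$. Its image therefore has total dimension at most $\dim Q$. The same bound holds for $\lim M_k$, and $\lim^1M_k=0$ because the $M_k$ are of finite type. So $\operatorname{colim}E_k$ is finite, and by Lemma 3.2 it is $\hat PE_0$. ∎

**Corollary 5.6.** *Let $Y\to X$ be a map of objects of finite type. Suppose that its pullback $Y'\to X'$ to a Galois cover, whose group is a finite $p$-group, is tame. Then $Y\to X$ is tame.*

*Proof.* We may assume that the group is $C=\mathbb Z/p$. Given a map $Y\to F$ with $F$ finite, the finite object $F'=\hat P(F\cup_{Y'}X')$ has a $C$-action under $F$. There is a $\hat P$-equivalence
$$F\cup_YX\longrightarrow F\cup_{F\times BC}F'_{hC}.$$
The cohomologies of $F\times BC$ and $F'_{hC}$ are finitely generated over $\mathbb F_p[t]$, where $t$ generates $H^2BC$. Since $\beta t=0$, Proposition 5.3 applies to $F\times BC\to F'_{hC}$. ∎

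### 5.2. The general case

The next lemma adapts the centralizer approximation of [DW1, He].

**Lemma 5.7.** *Let $Y\to Z$ be a faithful map of Noetherian objects, and let $x\in H^2(Z;U)$ satisfy $\beta x=0$. For $f\colon BW\to Z$, let $Z_f$ be its component in $Z^{BW}$, and let $Y_f\subset Y^{BW}$ be the preimage. Suppose that $Y_f\to Z_f$ is tame whenever $W\ne0$, $f$ is faithful and $f^*x=0$. Then $Y\to Z$ is tame.*

*Proof.* Let $Z(W)$ be the union of these components $Z_f$, and let $Y(W)$ be its preimage. Both are empty when the rank of $W$ exceeds the Krull dimension $d$ of $H^*Z$. Let $I$ be the category of the groups $(\mathbb Z/p)^k$, $1\le k\le d$, and their injections. Put
$$Z_s=\operatorname{colim}_{I^{op}}Z(W),\qquad Y_s=\operatorname{colim}_{I^{op}}Y(W).$$
Evaluation maps these objects to $Z$ and $Y$.

Higher limits over $I$ vanish in degrees at least $d$ [Ol]. Indeed, for a functor concentrated on $W$ of rank $k$, with value $A$, the Solomon–Tits theorem gives $\lim^s=\operatorname{Ext}^{s-k+1}_{GL(W)}(\mathrm{St},A)$, and the Steinberg module is projective. So $Y_s\to Z_s$ is tame by Lemma 3.6(d).

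The spectral sequence $\lim^sH^*Z(W)\Rightarrow H^*Z_s$ consists of unstable $H^*Z$-modules and has finitely many columns. In particular $H^*Z_s$ is finitely generated over $H^*Z$.

We claim that $T_gH^*(Z,Z_s)=0$ for every essential $g\colon BC\to Z$ with $C=\mathbb Z/p$ and $g^*x=0$. By exactness,
$$T_g\lim\nolimits^s_IH^*Z(W)=\lim\nolimits^s_{\mathcal D}T_hH^*Z.$$
Here $\mathcal D$ is the category of pairs $(W,h)$, where $h\in[B(W\times C),Z]$ restricts to $g$ on $BC$ and to a component of $Z(W)$ on $BW$.

The class $h^*x$ corresponds to a homomorphism $W\times C\to U$ that vanishes on both factors, so $h^*x=0$. We may therefore replace $W$ by $(W\times C)/\ker h$. This defines a left adjoint to the inclusion of the full subcategory $\mathcal D_0$ on which $W\to(W\times C)/\ker h$ is bijective. By (T2), our functor factors through this left adjoint, so its higher limits can be computed on $\mathcal D_0$. That category has the initial object $(C,g\circ\mathrm{sum})$. The limit is thus $T_gH^*Z$ and the higher limits vanish, which proves the claim.

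Now apply (T3) to $H^*(Z,Z_s)/(x)$ as a module over $H^*Z/(x)$. By the claim, its components vanish at all finite maps of positive rank, so it is finite. Hence $H^*(Z,Z_s)$ is finitely generated over $S_U$.

Since $Y\to Z$ is faithful, $Y(W)$ consists of the faithful maps $BW\to Y$ that kill $x$. The same argument therefore applies to $H^*(Y,Y_s)$. By Proposition 5.3, the second map in
$$Y\longrightarrow Y\cup_{Y_s}Z_s\longrightarrow Z$$
is tame. The first is a cobase change of $Y_s\to Z_s$. ∎

*Proof of Theorem 5.2.* Fix an integer $d$. Consider a faithful map $Y\to Z$ of Noetherian objects together with a principal $BA$-fibration $X\to Z$ such that:

(i) $A$ is a finite abelian group with $p^2A=0$;

(ii) the fibre inclusions $BA\to X$ are faithful;

(iii) there is no faithful map $BV\to X$ with $V$ of rank greater than $d$.

We prove that $Y\to Z$ is tame by descending induction on $|A|$. The theorem is the case $A=0$, with $d$ the Krull dimension of $H^*Z$. The induction starts because (i)–(iii) force $|A|\le p^{2d}$ unless $Z$ is empty.

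Let $\xi\in H^2(Z;A)$ classify the fibration. Put $U=A/A[p]$, and let $x\in H^2(Z;U)$ be the image of $\xi$. The map $A\to U$ factors through a free $\mathbb Z/p^2$-module, so $\beta x=0$. By Lemma 5.7, it suffices to show that $Y_f\to Z_f$ is tame when $f\colon BW\to Z$ is faithful, $W\neq0$ and $f^*x=0$.

Choose $C\le W$ of order $p$, and let $BC$ act by translation. By Proposition 4.3 and Lemma 4.1, $Y_f/BC\to Z_f/BC$ is a faithful map of Noetherian objects. By Lemmas 3.3 and 3.6(c), it is enough to prove that this map is tame.

Put $X_f=X\times_ZZ_f$. The fibre of $X_f\to Z_f/BC$ is $BA'$, where $A'$ is the central extension of $C$ by $A$ classified by $f^*\xi|_{BC}$. The group $A'$ is abelian because $C$ is cyclic. If $w\in A'$ lifts a generator of $C$, the extension class is $pw\in A/pA$. Since $f^*x=0$, we have $pw\in A[p]$. Thus
$$p^2A'=0,\qquad |A'|=p|A|.$$

This $BA'$-fibration is pulled back from a $p$-finite stage, and it is principal over the universal cover of that stage. Let $Z'\to Z_f/BC$ be the resulting finite cover, and let $X'$ and $Y'$ be the pullbacks of $X_f$ and $Y_f/BC$. The covering group is a $p$-group, so its regular representation has a finite filtration with trivial quotients. It follows that $Y'\to Z'$ is a faithful map of Noetherian objects.

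It remains to check (ii) and (iii) for $X'\to Z'$. A subgroup of order $p$ in $A'$ either lies in $A$ or maps onto $C$. Its classifying space maps essentially to $X$ in the first case, and to $Z$ in the second. This gives (ii).

The map $Z_f\to Z$ is faithful by (T1). So a map $B\mathbb Z/p\to X_f$ that is nullhomotopic in $X$ factors through a fibre $BA$, and is nullhomotopic by (ii) for $X$. Hence $X'\to X_f\to X$ is faithful, which gives (iii).

By induction $Y'\to Z'$ is tame, and Corollary 5.6 finishes the proof. ∎

## 6. The fibration theorem

Recall that $N\trianglelefteq\pi$ is generated by the elements of $p$-power order that have a homotopy fixed point on $P\tilde X$.

**Theorem 6.1.** *Let $X$ be a connected space with fundamental group $\pi$. Assume that $H^*\tilde X$ or $H^*P\tilde X$ is a finitely generated algebra, and that $T_p\pi$ acts with locally finite stabilizers on a contractible simplicial complex of finite dimension $m$.*

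*Then $H^*P\tilde X$ is finite, say with top degree $n$, and there is a fibration $F\to PX\to B(\pi/N)$. The fibre $F$ is simply connected, $F[1/p]\simeq L_{\mathbb Z[1/p]}X_N$, and $H_i(F;\mathbb F_p)=0$ for $i>n+m$. If $T_p\pi$ is finite, so is $H_*(F;\mathbb F_p)$.*

We first treat finite groups, with a bound that does not depend on the group. The starting point is Smith theory in the style of [DW2].

**Lemma 6.2.** *Let $D=\mathbb Z/p$, and let $E\to BD$ be a map in $\mathcal S_p$ with finite fibre $\Phi$ of dimension at most $n$. Then*
$$\Phi'=E\cup_{BD\times\Phi^{hD}}\Phi^{hD}$$
*is finite of dimension at most $n$.*

*Proof.* The module $M=H^*E$ is finitely generated over $S_D=\mathbb F_p[t]$, and $M_D=H^*BD\otimes H^*\Phi^{hD}$. By Lemma 5.4(c), the map $M\to M_D$ has finite kernel and cokernel.

The circle bundle over $E$ with Euler class $t$ has total space of dimension at most $n+1$. By the Gysin sequence, $t\colon M^i\to M^{i+2}$ is surjective for $i\ge n$ and injective for $i>n$. Since $t$ is injective on $M_D$, it follows that $M^i\to M_D^i$ is also surjective for $i\ge n$ and injective for $i>n$.

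So $H^*(E,BD\times\Phi^{hD})$ is finite and vanishes above degree $n$. Also, $M_D/t\cong H^*S^1\otimes H^*\Phi^{hD}$ is finite and vanishes above degree $n+1$. Hence $\Phi^{hD}$ is finite of dimension at most $n$, and so is $\Phi'$. ∎

**Lemma 6.3.** *Let a finite group $H$ act on a simply connected space $Y$ whose cohomology is finite and vanishes above degree $n$. Then $F_H=\hat P(\widehat{Y_{hH}})$ exists, and:*

*(a) $\dim F_H\le n$;*

*(b) if $a\colon H\to\mathbb Z/p$ kills every element of $p$-power order that has a homotopy fixed point on $Y$, then the class $a\in H^1Y_{hH}$ comes from $H^1F_H$.*

*Proof.* The algebra $H^*Y_{h H}$ is Noetherian by the Evens–Venkov theorem and the Serre spectral sequence. So $F_H$ exists by Theorem 5.2.

*The case of a $p$-group.* Consider any map $E\to BH$ in $\mathcal S_p$ with finite fibre $\Phi$ of dimension at most $n$. For a central subgroup $D$ of order $p$, let $E_D\subset E^{BD}$ consist of the components over the inclusion $D\le H$. The map
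$$E\longrightarrow E'=E\cup_{E_D}E_D/BD$$
is a $\hat P$-equivalence by Lemma 3.3. The object $E'$ maps to $B(H/D)$ with fibre the object $\Phi'$ of Lemma 6.2. Induction on $|H|$ gives $\dim\hat PE\le n$, which proves (a).

For (b), we show by the same induction that $a$ comes from $\hat PE$ whenever

$(*)$ $a$ vanishes on every map $B\mathbb Z/p^k\to E$, for all $k\ge1$.

If $a$ is injective, then $E$ receives no essential map from $B\mathbb Z/p$, because $E\to BH$ is faithful. In that case $E$ is finite by Lemma 4.1(a).

Otherwise choose $D\le\ker a$. By (S3), a map $B\mathbb Z/p^k\to E'$ factors through $E$ or through $E_D/BD$. In the second case it lifts to $E_D$ after composition with $B\mathbb Z/p^{k+1}\to B\mathbb Z/p^k$, since this projection is zero on $H^2$. So $E'$ satisfies $(*)$, and the induction continues.

We now check $(*)$ for $E=\widehat{Y_{hH}}$. A map $B\mathbb Z/p^k\to E$ gives a homomorphism onto a subgroup $\langle g\rangle\le H$, together with a homotopy fixed point of $\mathbb Z/p^k$ on $Y^\wedge_p$. Since $Y^\wedge_p$ is null, this is a homotopy fixed point of $\langle g\rangle$. It lifts to $Y$ by obstruction theory, because the fibre of $Y\to Y^\wedge_p$ is connected with uniquely $p$-divisible abelian homotopy groups. Hence $a(g)=0$.

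*The general case.* We use the symmetric product description of the transfer, as in [Sm]. Let $S\le H$ be a Sylow $p$-subgroup, of index $k$. The objects $F_S$ and $F_H$ have finite fundamental groups, so by (S2) they have the same cohomology as $|F_S|$ and $|F_H|$.

Summing over the fibres of the covering $Y_{hS}\to Y_{hH}$ gives a map $Y_{hH}\to SP^k|F_S|$. Its target has finite mod $p$ homology by Dold's theorem [Do]. After completion, the map therefore extends uniquely over $F_H$. Every cohomology class of $|F_S|$ extends to $SP^k|F_S|$ by summation. We obtain a map $\tau\colon H^*F_S\to H^*F_H$ compatible with the transfer of the covering.

The composite $Y_{hH}\to SP^k|F_S|\to SP^k|F_H|$ is homotopic to $Y_{hH}\to|F_H|$ followed by the diagonal. Uniqueness of the extension gives $\tau\circ\mathrm{res}=k$. So $H^*F_H$ injects into $H^*F_S$, which proves (a). If $\bar a\in H^1F_S$ lifts $a|_S$, then $k^{-1}\tau(\bar a)$ lifts $a$, which proves (b). ∎

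**Proposition 6.4.** *Let $Y$ and $H$ be as in Lemma 6.3. Let $N_H$ be generated by the elements of $H$ of $p$-power order that have a homotopy fixed point on $Y$. Then $\pi_1P(Y_{hH})=H/N_H$ and $\operatorname{hd}P(Y_{hH})\le n$. The universal cover of $P(Y_{hH})$ has finite mod $p$ homology.*

*Proof.* Put $G=H/N_H$ and $F=P(Y_{hN_H})$. Each generator $g$ of $N_H$ comes from a map $B\langle g\rangle\to Y_{hN_H}$, and so dies in $\pi_1F$. Thus $F$ is simply connected, and $H^*F$ is finite by Theorem 5.1. Fibrewise nullification gives a $P$-equivalence $Y_{hH}\to F_{hG}$. By Lemma 2.1, it remains to show that $\operatorname{hd}F_{hG}\le n$.

Let $S\le G$ be a Sylow $p$-subgroup, and suppose there is an essential map $B\mathbb Z/p\to\widehat{F_{hS}}$. The projection to $BS$ is faithful, so this gives a section of $\widehat{F_{hC}}\to BC$ for some $C\le S$ of order $p$.

Let $H'\le H$ be the preimage of $C$. The map $Y_{hH'}\to F_{hC}$ is a $P$-equivalence and is injective on $H^1$. Lemma 6.3(b), applied to $H'\to C$, shows that $\widehat{F_{hC}}\to BC$ factors through a finite object. This contradicts the existence of a section.

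By Lemma 4.1(a), $\widehat{F_{hS}}$ is therefore finite. It is then the object of Lemma 6.3 for the preimage of $S$ in $H$, so its dimension is at most $n$. Every $\mathbb F_p[S]$-module has a finite filtration with trivial quotients, and hence $\operatorname{hd}F_{hS}\le n$. The transfer gives the same bound for $F_{hG}$. ∎

*Proof of Theorem 6.1.* Put $Y=P\tilde X$. Theorem 5.1, applied to $\tilde X$ or to $Y$, shows that $H^*Y$ is finite. For every $H\le\pi$, the map $X_H\to Y_{hH}$ is a $P$-equivalence. We use the notation $N_H$ for infinite subgroups too.

Suppose first that $H$ is locally finite. The filtered colimit of the spaces $PX_{H'}$ over the finite subgroups $H'\le H$ receives a $P$-equivalence from $X_H$. By Proposition 6.4, it has $\operatorname{hd}\le n$ and fundamental group $H/N_H$. By Lemma 2.1, it is $PX_H$.

Now let $T=T_p\pi$ act on the given complex $\Delta$. After barycentric subdivision, $\Delta$ is a semi-simplicial $T$-set of dimension $m$. Then $X_T$ is the realization of
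$$[k]\longmapsto(\tilde X\times\Delta_k)_{hT}\simeq\coprod_{[\sigma]\in\Delta_k/T}X_{T_\sigma}.$$
Apply $P$ to every component and realize again. This gives a $P$-equivalence $X_T\to X'$. The skeleton filtration shows that $\operatorname{hd}X'\le n+m$, so $X'\simeq PX_T$.

By van Kampen's theorem, the kernel of $T\to\pi_1X'$ is normally generated by the groups $N_{T_\sigma}$, and so lies in $N$. Conversely, each generator $g$ of $N$ lies in $T$ and comes from a map $B\langle g\rangle\to Y_{hT}$. It therefore dies in the null space $X'$. Hence $\pi_1PX_T=T/N$.

Since $B(\pi/T)$ is null, there is a fibration $PX_T\to PX\to B(\pi/T)$. Thus $\pi_1PX=\pi/N$, and $PX$ and $PX_T$ have the same universal cover $F$. This proves the bound on $H_*(F;\mathbb F_p)$. When $T$ is finite, Proposition 6.4 gives finiteness.

Finally, $X_N\to F$ has the same fibre as $X\to PX$. It is therefore both a $P$-equivalence and a $\mathbb Z[1/p]$-homology equivalence. As $F$ is simply connected, $F[1/p]\simeq L_{\mathbb Z[1/p]}X_N$. ∎

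**Corollary 6.5.** *If $(P\tilde X)^\wedge_p\simeq*$ and $T_p\pi$ is locally finite, then (1) is a fibration. The condition on $\pi$ holds if $\pi$ is locally finite, or nilpotent, or has no $p$-torsion.*

*Proof.* Here $n=m=0$, so $F$ is mod $p$ acyclic and $F\simeq F[1/p]$. The homotopy groups of $P\tilde X$ are uniquely $p$-divisible, so every element of $p$-power order has a homotopy fixed point. The locally finite group $T_p\pi/N$ then has no $p$-torsion, and neither has $\pi/N$. Hence $N=T_p\pi$. ∎

**Corollary 6.6.** *In Theorem 6.1, fix any $k>n+m+1$. Then $F\simeq L_{\mathbb Z[1/p]}X_N$ if and only if $\operatorname{map}_*(X_N,(S^k)^\wedge_p)\simeq*$.*

*Proof.* The first condition says that $F$ is mod $p$ acyclic. The mapping space is equivalent to $\operatorname{map}_*(F,(S^k)^\wedge_p)$, which is contractible in that case.

Otherwise, let $j>0$ be the top degree of $H^*F$. The cohomology of $F$ with coefficients in a finitely generated $\mathbb Z_p$-module vanishes above degree $j$. Obstruction theory gives
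$$\pi_{k-j}\operatorname{map}_*(F,(S^k)^\wedge_p)\cong H^j(F;\mathbb Z_p),$$
and this group maps onto $H^jF\neq0$. ∎

### 6.1. Examples

**Example 6.7.** Let $\pi=\mathbb Z[\zeta_p]^k\rtimes\mathbb Z/p$ act on $\mathbb R^m$, where $m=k(p-1)\ge2$. The group is generated by elements of order $p$, so $T_p\pi=\pi$. The stabilizers are $p$-groups, and the proof above gives $PB\pi\simeq\mathbb R^m/\pi$. This space is simply connected and has a mod $p$ fundamental class.

For $X=S^n\times B\pi$ with $n\ge2$, we obtain $H_{n+m}(F;\mathbb F_p)\ne0$. So the bound is attained at every prime. The free product of these groups over all $k$ shows that some hypothesis on $\pi$ is needed: the nullification of its classifying space retracts onto each $\mathbb R^m/\pi$.

**Example 6.8.** Let $S^1$ act on $S^3\subset\mathbb C^2$ with weights $(0,0)$, $(p,0)$ or $(p,p)$. The three Borel constructions are simply connected. Each has cohomology isomorphic to $H^*(S^3\times BS^1)$ as an unstable algebra.

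The maps to the orbit spaces are finite colimits of maps $BH\to*$, with $H=S^1$ or $\mathbb Z/p$, and so are $\hat P$-equivalences. The completed nullifications are therefore $(S^3)^\wedge_p$, a point and $(S^2)^\wedge_p$. Thus the acyclicity hypothesis in (1) cannot be read from the unstable algebra, whereas Theorem 6.1 applies to all three spaces.

**Example 6.9.** The space $\Omega S^3$ is null and has the same Poincaré series as $BS^1$. Finite generation in Theorem 5.1 therefore cannot be replaced by boundedness of the Betti numbers.

Our argument does not reach the full hypothesis used for $H$-spaces in [CCS], because (T1)–(T3) require a Noetherian algebra. We leave that case open.

**Question.** Let $X$ be simply connected, with $H^*X$ finitely generated as an algebra over the Steenrod algebra. Is $H^*PX$ finite?
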